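\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal X}
\newcommand{\bR}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bC}{\mathbf C}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\bf Balanced Rational Kriging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In rational kriging, the generalized least squares estimate of a constant mean is a convex combination of the responses. This article extends that property to every trend and every positive definite correlation function, and shows that the weights can be prescribed. The extension uses matrix denominators; scalar ones cannot do the same. With suitable weights, the estimate attains the smallest possible worst-case error, up to a constant, on every sufficiently dense design, whereas the original rules for choosing the denominator are inconsistent. The predictor keeps its optimal accuracy under Mat\'ern correlation, and the estimate is asymptotically efficient in linear calibration.
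\end{abstract}

\section{Introduction}

A kriging fit has two parts: a surface that interpolates the data and a trend about which the surface varies. The surface can be very accurate while the estimated trend is far from the data. This matters whenever the trend coefficients have a physical meaning.

Suppose that $y_i=y(x_i)$ is observed on a design $D=\{x_1,\dots,x_n\}$ of distinct points in $\X=[0,1]^p$. The trend is $\beta'f(x)$, where $f=(f_1,\dots,f_q)'$ consists of continuous, linearly independent functions with $f_1\equiv1$. Assume that the $n\times q$ model matrix $\bF$ has rank $q$. If the covariance matrix of $\by=(y_1,\dots,y_n)'$ is proportional to $\bK$, the generalized least squares (GLS) estimate is
\[
\hat\beta=(\bF'\bK^{-1}\bF)^{-1}\bF'\bK^{-1}\by .
\]
Following \citet{tuo}, we take its target to be the $L_2$ projection
\[
\beta^*=G^{-1}\int fy\,dP,\qquad G=\int ff'\,dP,
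\]
where the input distribution $P$ has a density on $\X$ that is bounded above and away from zero. For a constant mean we write $\hat\mu$ and $\mu^*=\int y\,dP$.

Let $R$ be a continuous correlation function that is positive definite, meaning that $\bR=\{R(x_i-x_j)\}$ is nonsingular for distinct points. Put $r(x)=(R(x-x_1),\dots,R(x-x_n))'$. Building on \citet{kang} and \citet{buhmann}, \citet{joseph} studied the rational model
\begin{equation}\label{eq:rk}
y(x)=\mu+\frac{\nu}{r(x)'c}Z(x),\qquad Z\sim GP(0,R),\quad c\ge0,
\end{equation}
for which
\begin{equation}\label{eq:mu}
\hat\mu=\frac{\sum_i c_i(\bR c)_i\,y_i}{c'\bR c}.
\end{equation}
His Theorem 1 concludes that $\hat\mu$ is a convex combination of the responses; the argument uses the positivity of the entries of $\bR$. Two questions were examined there only by simulation. Does $\hat\mu$ approach $\mu^*$? Is there a similar guarantee for a nonconstant trend? A later form of the method has denominator $c_0+r(x)'c$, and \citet{wang} fit its coefficients by likelihood to capture heteroskedasticity. We know of no work that settles either question.

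Consider Joseph's beam example, $y(x)=-x(1-2x^2+x^3)$ at 11 equally spaced points, with $P$ uniform. Here $\mu^*=-0.2$. He reports that ordinary kriging gives $0.224$, while his theorem confines $\hat\mu$ to $[-0.3125,0]$. We will see that $c$ can be chosen so that \eqref{eq:mu} is Simpson's rule. Then $\hat\mu=-0.20001$ to five decimals, for every correlation function.

The main result, Theorem \ref{thm:main}, does this for an arbitrary trend. Given any positive weights, it constructs a rational model in which GLS is exactly weighted least squares. The estimate is then a convex combination of the exact fits to $q$ data points at a time, which for $q=1$ are the responses themselves. Theorem \ref{thm:rate} supplies weights that make the estimate minimax optimal in order for the given design.

Agreement between GLS and least squares can also be forced by an additive change of the covariance. The orthogonal Gaussian process of \citet{plumlee} does so if its integrals are replaced by weighted sums over the design. The question here is whether rescaling alone suffices. Unlike an additive correction, rescaling preserves the zeros of a compactly supported correlation function. Our construction for a constant mean is an application of the matrix scaling theorem of \citet{sinkhorn} and \citet{marshall}, which is familiar in kernel methods \citep{landa}. The construction for a general trend appears to be new.

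Section 2 develops the models and shows where simpler ones fail. Section 3 finds the accuracy of the estimates. Emulation and calibration are treated in Section 4, and Section 5 discusses what remains open. The longer proofs of Sections 2.3 and 3 are in the Appendix.

\section{Methodology}

Fix weights $w_i>0$, let $\bW=\diag(w_1,\dots,w_n)$, and write
\[
\hat\beta_w=(\bF'\bW\bF)^{-1}\bF'\bW\by .
\]
Our aim is a rational model with $\hat\beta=\hat\beta_w$. Below, $\circ$ is the entrywise product, $\preceq$ is the positive semidefinite order, and $\|\cdot\|$ is the Euclidean or operator norm. The norm of the reproducing kernel Hilbert space (RKHS) of a kernel $K$ on $\X$ is $\|\cdot\|_K$, and $H^k$ is the Sobolev space on $\X$ of real order $k$.

\subsection{Constant Mean}

Let $\sum_iw_i=1$. By \eqref{eq:mu}, we need to solve
\begin{equation}\label{eq:scale}
c_i(\bR c)_i=w_i,\qquad i=1,\dots,n.
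\end{equation}
These are the stationarity equations of $\frac12c'\bR c-\sum_iw_i\log c_i$ on $\{c>0\}$. This function is strictly convex, and it tends to infinity at the boundary and as $\|c\|\to\infty$. Hence \eqref{eq:scale} has exactly one positive solution \citep{marshall}. That solution has $\bR c>0$ even if $\bR$ has negative entries.

No other rescaling gives the same weights. Indeed, the model $\mu+\tau(x)Z(x)$ with $\tau>0$ has GLS weights proportional to $c_i(\bR c)_i$, where $c=\bR^{-1}(1/\tau(x_1),\dots,1/\tau(x_n))'$. If these weights are positive then $c>0$, and uniqueness applies.

The denominator is also well controlled. Summing \eqref{eq:scale} gives $c'\bR c=1$, so $r(x)'c\le1$ by the Cauchy--Schwarz inequality. Therefore $c_i=w_i/(\bR c)_i\ge w_i$ and $\sum_ic_i\ge1$. This proves the following.

\begin{theorem}\label{thm:const}
For every positive definite $R$, every design, and all positive weights summing to one, \eqref{eq:scale} has a unique solution $c>0$, and with it $\hat\mu=\sum_iw_iy_i$. Up to a constant factor, $1/(\bR c)_i$ are the only standard deviations at the design points that give this GLS estimate. If $R(u-v)\ge\rho>0$ for $u,v\in\X$, then $\rho\le r(x)'c\le1$ on $\X$.
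\end{theorem}

\subsection{Universal Kriging}

For a general trend, let $Z(x)$ be a vector of $N$ independent $GP(0,R)$ processes and consider
\begin{equation}\label{eq:model}
y(x)=\beta'f(x)+\nu\,a(x)'Z(x),\qquad K(u,v)=R(u-v)\,a(u)'a(v).
\end{equation}
The covariance function is $\nu^2K$, and $\bK=\{K(x_i,x_j)\}$. Model \eqref{eq:rk} has $N=1$ and $a(x)=1/r(x)'c$. Call the model \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_jw_jK(x,x_j)f(x_j)=f(x)
\end{equation}
for all $x\in D$. Then $\bK\bW\bF=\bF$. If $\bK$ is nonsingular, this gives $\bK^{-1}\bF=\bW\bF$ and so $\hat\beta=\hat\beta_w$. It is an instance of the invariance criterion of \citet{kruskal}.

Equation \eqref{eq:bal} is a system of $nq$ quadratic equations, and the convexity argument of Section 2.1 does not apply to it. We first solve it on a neighborhood
\[
\mathcal N_z=\{x\in\X:R(x-z)\ge\sqrt3/2\},\qquad z\in\X,
\]
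by replacing the denominator with a matrix. The threshold $\sqrt3/2$ does not depend on the trend, the design or the weights.

\begin{lemma}\label{lem:local}
Let $v_j>0$ be weights on finitely many points $x_j\in\mathcal N_z$, and let $g:\X\to\mathbb R^d$ satisfy $\sum_jv_jg(x_j)g(x_j)'=I$. There are $d\times d$ matrices $\bC_j$ such that $S(x)=\sum_jR(x-x_j)\bC_j$ has the following properties.
\begin{enumerate}
\item[(a)] For $x\in\mathcal N_z$, all singular values of $S(x)$ exceed $2/5$.
\item[(b)] The function $b(x)=S(x)^{-1}g(x)$ satisfies
\[
\sum_jv_jR(x-x_j)\{b(x)'b(x_j)\}\,g(x_j)=g(x),\qquad x\in\mathcal N_z .
\]
\item[(c)] The squared norms $\|\cdot\|_R^2$ of the entries of $S$ sum to $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u(x)=R(x-z)$ and, on $\mathcal N_z$,
\[
E(x,\tilde x)=\frac{R(x-\tilde x)}{u(x)u(\tilde x)}-1 .
\]
This is the covariance function of $Z_1(x)/u(x)-Z_1(z)$, and $E(x,x)\le1/3$. Hence $\bE=\{E(x_i,x_j)\}\succeq0$ and $|E|\le1/3$. Let $U$ have rows $U_j'=\sqrt{v_j}\,g(x_j)'$, so that $U'U=I$.

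On the compact convex set $\mathcal M=\{M:0\preceq M\preceq I\}$ define
\begin{equation}\label{eq:iter}
\Phi(M)=\bQ U(U'\bQ U)^{-1}U'\bQ,\qquad \bQ=I-\bE\circ M .
\end{equation}
By the Schur product theorem, $M\mapsto\bE\circ M$ preserves $\preceq$. Since $\bE\circ I\preceq I/3$, we get $\frac23I\preceq\bQ\preceq I$, and $\|\bE\circ\Delta\|\le\|\Delta\|/3$ for symmetric $\Delta$. Also $0\preceq\Phi(M)\preceq\bQ$, so $\Phi$ maps $\mathcal M$ into itself. Its derivative in the direction $\Delta$ is
\[
T'(\bE\circ\Delta)T-\bE\circ\Delta,\qquad T=I-U(U'\bQ U)^{-1}U'\bQ .
\]
Because $\bQ^{1/2}T\bQ^{-1/2}$ is an orthogonal projection, $\|T\|^2\le3/2$. The derivative therefore has norm at most $(\frac32+1)\frac13\|\Delta\|=\frac56\|\Delta\|$. Thus $\Phi$ is a contraction and has a fixed point $M$.

At this point let $B=(U'\bQ U)^{1/2}$ and $A=\bQ UB^{-1}$, with rows $A_j'$. Then $M=AA'$, $\|A\|\le1$, and $U'A=B\succeq\sqrt{2/3}\,I$. Moreover $MU=\bQ U=U-(\bE\circ M)U$, which reads
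\begin{equation}\label{eq:rows}
\sum_j\{1+E(x_i,x_j)\}(A_i'A_j)\,U_j=U_i\quad\text{for all }i.
\end{equation}
Set $\bC_j=U_jA_j'/u(x_j)$. For $x\in\mathcal N_z$,
\[
S(x)=u(x)\bigl[B+U'\diag\{E(x,x_j)\}_j\,A\bigr].
\]
Its smallest singular value is at least $\frac{\sqrt3}2(\sqrt{2/3}-\frac13)>\frac25$, which is (a). By \eqref{eq:rows}, $S(x_i)A_i=u(x_i)U_i$. Hence $b(x_i)=A_i/\{u(x_i)\sqrt{v_i}\}$ and $\bC_i=v_ig(x_i)b(x_i)'$, so (b) is the identity $S(x)b(x)=g(x)$. Finally, the sum in (c) is $\sum_{i,j}R(x_i-x_j)\tr(\bC_i'\bC_j)$, which equals $\sum_iU_i'U_i=d$ by \eqref{eq:rows}.
\end{proof}

We join the local solutions by giving each its own independent processes, as in the nonstationary models of \citet{fuentes}. Since $R$ is continuous and $R(0)=1$, there are points $z_1,\dots,z_L$ and smooth functions $\chi_l\ge0$ such that $\sum_l\chi_l=1$ on $\X$ and $\chi_l$ vanishes outside $\mathcal N_{z_l}$. These depend only on $R$. If some $\mathcal N_z$ is all of $\X$, we can take $L=1$.

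For each $l$, write
\[
G_l=\sum_jw_j\chi_l(x_j)f(x_j)f(x_j)'=V_l\Lambda_lV_l',
\]
where $\Lambda_l$ is the diagonal matrix of nonzero eigenvalues and $V_l'V_l=I$. Let the columns of $\bar V_l$ be an orthonormal basis of the null space of $G_l$; there are none when $G_l$ is nonsingular. Apply Lemma \ref{lem:local} to the points with $v_j=w_j\chi_l(x_j)>0$ and to $g_l=\Lambda_l^{-1/2}V_l'f$, and call the resulting denominator $S_l$. Define $a(x)\in\mathbb R^{qL}$ by stacking the blocks
\begin{equation}\label{eq:a}
\chi_l(x)\begin{pmatrix}S_l(x)^{-1}g_l(x)\\ \bar V_l'f(x)\end{pmatrix},\qquad l=1,\dots,L,
\end{equation}
each taken as zero outside $\mathcal N_{z_l}$. The function $a$ is continuous, and it never vanishes because $f$ does not. If $\lambda>0$ is the smallest eigenvalue of $\bR$, the Schur product theorem gives $\bK\succeq\lambda\diag(\|a(x_i)\|^2)$. So $\bK$ is nonsingular.

If $\chi_l(x_j)>0$, then $f(x_j)$ lies in the range of $G_l$. Hence the lower parts of \eqref{eq:a} vanish on $D$, and $V_l\Lambda_l^{1/2}g_l(x_j)=f(x_j)$ for such $j$. Multiply Lemma \ref{lem:local}(b) by $\chi_l(x)V_l\Lambda_l^{1/2}$ and sum over $l$ to obtain
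\begin{equation}\label{eq:glue}
\sum_jw_jK(x,x_j)f(x_j)=\sum_l\chi_l(x)V_lV_l'f(x),\qquad x\in\X .
\end{equation}
For $x\in D$ the right side is $f(x)$. The model is therefore balanced, and $\hat\beta=\hat\beta_w$.

For a set $\mathcal I$ of $q$ indices, let $\bF_{\mathcal I}$ and $\by_{\mathcal I}$ be the corresponding rows of $\bF$ and $\by$. Cramer's rule and the Cauchy--Binet formula express $\hat\beta_w$ through the exact fits $\bF_{\mathcal I}^{-1}\by_{\mathcal I}$. This identity goes back to Jacobi; see also \citet{subrahmanyam}. We arrive at the main result.

\begin{theorem}\label{thm:main}
For every positive definite $R$, every trend, every design and all positive weights, the GLS estimate in the rational model \eqref{eq:model}, \eqref{eq:a} is
\[
\hat\beta=\hat\beta_w=\sum_{\mathcal I:\,\det\bF_{\mathcal I}\ne0}\pi_{\mathcal I}\,\bF_{\mathcal I}^{-1}\by_{\mathcal I},
\qquad
\pi_{\mathcal I}=\frac{(\det\bF_{\mathcal I})^2\prod_{i\in\mathcal I}w_i}{\det(\bF'\bW\bF)} .
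\]
The $\pi_{\mathcal I}$ are positive and sum to one. In particular, every linear function of $\hat\beta$ lies between its smallest and largest values over the exact fits, and $\hat\beta$ does not depend on $R$.
\end{theorem}

For a straight-line trend, the estimated slope is a convex combination of the slopes $(y_i-y_j)/(x_i-x_j)$, so it has the correct sign for monotone data. Because $\hat\beta$ does not depend on $R$, the theorem still holds when the correlation parameters are estimated from the same data. The denominators are computed by iterating \eqref{eq:iter}, which converges geometrically and involves no integration.

\subsection{Simpler Scalings}

The next three results explain why the construction has this form. They are proved in Appendix A1. For a given design and $k>p/2$, let
\[
\operatorname{err}(\hat\beta)=\sup_{\|y\|_{H^k}\le1}\|\hat\beta-\beta^*\| .
\]
\citet{joseph} discusses two rules for $c$. One is the leading eigenvector of $\bR$. The other, which he adopts, is $c=\{(1-\gamma)\bR+\gamma I\}^{-1}\one$, with the smallest $\gamma\in[0,1]$ for which $c\ge(\lambda_1/n)\one$. Here $\lambda_1$ is the largest eigenvalue of $\bR$.

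\begin{proposition}\label{prop:old}
Let $R>0$ be fixed, and suppose that $\int R(x-u)\,dP(u)$ is not constant on $\X$. If the empirical distributions of the designs converge weakly to $P$, then both rules have $\liminf\operatorname{err}(\hat\mu)>0$.
\end{proposition}

The condition holds, for example, for the Gaussian correlation with uniform $P$. For a constant mean, Theorem \ref{thm:const} repairs the problem by changing $c$. For a linear trend, no choice of $c$ need work.

\begin{proposition}\label{prop:scalar}
Let $p=1$, $f(x)=(1,x)'$, $R(h)=e^{-|h|/\theta}$ with $\theta$ fixed, and let $P$ be uniform. Let the designs become dense in $\X$, and take $a(x)=1/\{c_0+r(x)'c\}$ with any nonzero $(c_0,c)\ge0$ determined by the design. Then $\liminf\operatorname{err}(\hat\beta)>0$.
\end{proposition}

One might hope that a single $q\times q$ denominator, and hence $N=q$, always suffices, as it does when $L=1$. This is also false.

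\begin{proposition}\label{prop:spindle}
Let $p=2$ and $f(x)=(1,x')'$, so that $q=3$. There are a positive definite $R$ and a design of 11 points for which no model \eqref{eq:model} with $N\le3$ has $\hat\beta=\hat\beta_w$ for all $\by$, whatever the positive weights.
\end{proposition}

\section{Accuracy of the Estimates}

It remains to choose the weights. Define
\[
e(D)=\Bigl\{\int_\X\min_i\|x-x_i\|^{2k}\,dx\Bigr\}^{1/2}.
\]
\citet{krieg} showed that $e(D)$ is the order of the smallest worst-case error for integration over $H^k$ using the nodes $D$, when weights of either sign are allowed. Positive rules are known for designs with small covering radius \citep{mhaskar} and for random designs \citep{neumayer}. We need positive weights that attain $e(D)$ on the design at hand. They are obtained in Appendix A2 by combining a local decomposition, in the spirit of Krieg and Sonnleitner, with the duality argument of Mhaskar et al. Below, $\lesssim$ and $\asymp$ hide constants that depend only on $p,k,P$ and $f$.

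\begin{lemma}\label{lem:quad}
Let $k>p/2$. If $e(D)$ is sufficiently small, then:
\begin{enumerate}
\item[(a)] there are positive weights summing to one such that $|\sum_iw_ig(x_i)-\int g\,dP|\lesssim e(D)\|g\|_{H^k}$ for all $g\in H^k$;
\item[(b)] some $\psi$ with $\|\psi\|_{H^k}=1$ vanishes on $D$ and has $\int\psi\,dP\gtrsim e(D)$.
\end{enumerate}
\end{lemma}

Suppose that $f_1,\dots,f_q\in H^k$, and recall that $\|gh\|_{H^k}\lesssim\|g\|_{H^k}\|h\|_{H^k}$ for $k>p/2$ \citep[Ch.~4]{runst}. With the weights in (a), $\|\bF'\bW\bF-G\|\lesssim e(D)$. So $(\bF'\bW\bF)^{-1}$ is bounded when $e(D)$ is small. Furthermore,
\begin{equation}\label{eq:error}
\hat\beta_w-\beta^*=(\bF'\bW\bF)^{-1}\sum_iw_if(x_i)\{y(x_i)-f(x_i)'\beta^*\}.
\end{equation}
Each component of $f(y-f'\beta^*)$ has integral zero and $H^k$ norm $\lesssim\|y\|_{H^k}$. Thus $\operatorname{err}(\hat\beta_w)\lesssim e(D)$.

Conversely, the functions $\psi$ and $-\psi$ produce the same data, while the first coordinates of their vectors $G\beta^*$ are $\pm\int\psi\,dP$. Every estimator therefore has an error $\gtrsim e(D)$ for one of them. This gives the next result.

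\begin{theorem}\label{thm:rate}
Let $k>p/2$ and $f_1,\dots,f_q\in H^k$. For every design with $e(D)$ sufficiently small, the weights of Lemma \ref{lem:quad} make the GLS estimate of Theorem \ref{thm:main} (or of Theorem \ref{thm:const}, if $q=1$) satisfy
\[
\operatorname{err}(\hat\beta)\asymp\inf_{\tilde\beta}\operatorname{err}(\tilde\beta)\asymp e(D),
\]
where the infimum is over all functions $\tilde\beta$ of the data. The constants do not depend on the correlation function.
\end{theorem}

If the inputs are independent draws from $P$, then $\Pr(\min_i\|x-x_i\|>t)\le\exp(-\kappa nt^p)$ for some $\kappa>0$. It follows that the expectation of $e(D)^2$ is $O(n^{-2k/p})$. The error is then $O_p(n^{-k/p})$, which is the best order for any design of size $n$ \citep{krieg}. Also, since $H^k$ is dense in the continuous functions, $e(D)\to0$ implies that $\sum_iw_i\delta_{x_i}\to P$ weakly. Hence $\hat\beta\to\beta^*$ for every continuous $y$.

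\section{Applications}

We now check that balancing does not harm prediction, and then allow the responses to be noisy.

\subsection{Emulation}

Suppose that the RKHS of $R$ on $\X$ is $H^m$ for some $m>p/2$, with an equivalent norm. The Mat\'ern correlation of smoothness $m-p/2$ is the standard example \citep[Ch.~10]{wendland}. Let $f_1,\dots,f_q\in H^m$, and consider a sequence of designs with weights summing to one and $\sum_iw_i\delta_{x_i}\to P$ weakly. Keep $R$ and the $\chi_l$ fixed. In this subsection, constants do not depend on the position in the sequence.

The matrix $G_l$ converges to $\int\chi_lff'\,dP$. The range of this limit is the span of $\{f(x):\chi_l(x)>0\}$, which contains the range of $G_l$. Eventually, therefore, the two ranges agree and $\Lambda_l^{-1}$ is bounded. The lower parts of \eqref{eq:a} then vanish, and \eqref{eq:glue} shows that \eqref{eq:bal} holds on all of $\X$.

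Next, the components of $a$ are bounded in $H^m$. The entries of $S_l$ are bounded in $H^m$ by Lemma \ref{lem:local}(c), and so are its determinant and adjugate. By part (a), on $\mathcal N_{z_l}$ we have $1/\det S_l=\omega(\det S_l)$, where $\omega$ is a fixed smooth function equal to $1/t$ for $|t|\ge(2/5)^q$. Composition with a smooth function maps bounded subsets of $H^m$ to bounded subsets \citep[Ch.~5]{runst}. The claim follows from \eqref{eq:a}.

The RKHS of $K$ consists of the functions $a'\zeta$ with $\zeta\in(H^m)^N$, and $\|g\|_K^2$ is the minimum of $\sum_t\|\zeta_t\|_R^2$ over all representations $g=a'\zeta$. Hence $\|g\|_{H^m}\lesssim\|g\|_K$. For the reverse inequality, put
\[
h(x)=\sum_jw_jR(x-x_j)a(x_j).
\]
The first coordinate of \eqref{eq:bal} gives $a(x)'h(x)=1$ and $\sum_t\|h_t\|_R^2=w'\bK w=1$. Thus any $g\in H^m$ can be written as $a'(gh)$, and
\begin{equation}\label{eq:equiv}
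\|g\|_K\asymp\|g\|_{H^m}.
\end{equation}
For the model of Theorem \ref{thm:const} with $R>0$, the same argument works for every design, because $\rho\le r(x)'c\le1$ and $\|r(\cdot)'c\|_R=1$.

Let $\bk(x)=(K(x,x_1),\dots,K(x,x_n))'$. By \eqref{eq:bal}, $\bF'\bK^{-1}\bk(x)=f(x)$. The trend terms in the universal kriging formulas therefore cancel. Under a flat prior on $\beta$, the posterior mean and variance are
\[
\hat y(x)=\bk(x)'\bK^{-1}\by,\qquad s^2(x)=\nu^2\{K(x,x)-\bk(x)'\bK^{-1}\bk(x)\}.
\]
So $y-\hat y$ vanishes on $D$ and $\|y-\hat y\|_K\le\|y\|_K$. By \eqref{eq:equiv}, for any seminorm $|\cdot|_*$,
\[
|y-\hat y|_*\lesssim\|y\|_{H^m}\sup\{|g|_*:\|g\|_{H^m}\le1,\ g=0\text{ on }D\}.
\]
No predictor has worst-case error below this supremum, because $g$ and $-g$ give the same data. Finally, $s^2(x)/\nu^2$ is the supremum of $g(x)^2$ over functions that vanish on $D$ and have $\|g\|_K\le1$. The same formula with $R$ in place of $K$ gives $1-r(x)'\bR^{-1}r(x)$. We have shown the following.

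\begin{theorem}\label{thm:pred}
Under the assumptions of this subsection, for all designs far enough along the sequence, the balanced predictor attains the smallest worst-case error over the unit ball of $H^m$ up to a constant factor, simultaneously in every seminorm. Moreover, $s^2(x)\asymp\nu^2\{1-r(x)'\bR^{-1}r(x)\}$ uniformly on $\X$.
\end{theorem}

\subsection{Calibration}

In the model of \citet{kennedy}, the data are the sum of a computer model, a Gaussian process discrepancy, and noise of variance $\sigma^2>0$. Suppose that the computer model is $\beta'f(x)$. An intercept is not needed here, since the proof of \eqref{eq:glue} does not use one.

Given positive weights, let $w_{\max}=\max_iw_i$ and
\[
\xi_i=1+\sigma^2(w_{\max}-w_i)/\nu^2,\qquad \Xi=\diag(\xi_1,\dots,\xi_n).
\]
Construct $a$ for the weights $\xi_iw_i$, and take the discrepancy to be $\nu\xi(x)a(x)'Z(x)$, where $\xi$ is any positive function with $\xi(x_i)=\xi_i$. The data have covariance $\Sigma=\nu^2\Xi\bK\Xi+\sigma^2I$. Since $\bK\Xi\bW\bF=\bF$,
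\[
\Sigma\bW\bF=(\nu^2\Xi+\sigma^2\bW)\bF=(\nu^2+\sigma^2w_{\max})\bF .
\]
Thus GLS again equals $\hat\beta_w$, for all $R$, $\nu$ and $\sigma$. With equal weights it is ordinary least squares. This removes the gap between the two estimates seen in the calibration example of \citet[Sec.~4.2]{joseph}.

Other weights do better. Let $y_i=y(x_i)+\epsilon_i$, where $y\in L_2(\X)$, $P$ is uniform, and the $x_i$ are independent draws from $P$. Let the $\epsilon_i$ be i.i.d., independent of the inputs, with mean zero and variance $\sigma_0^2$. Let $\phi$ list the first $J_n$ functions of the orthonormal tensor cosine basis, starting with the constant, where $J_n\to\infty$ and $J_n=o(\sqrt n)$. Denote sample averages by bars and the first unit vector by $\mathbf e_1$. We use the control variate weights \citep{portier}
\begin{equation}\label{eq:cv}
w_i=\frac1n\phi(x_i)'\,\overline{\phi\phi'}^{\,-1}\mathbf e_1=\frac{1-\phi(x_i)'d}{n},\qquad d=\overline{\phi\phi'}^{\,-1}(\bar\phi-\mathbf e_1).
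\end{equation}
They integrate each component of $\phi$ exactly. Since the basis is uniformly bounded, second moments give $\|\overline{\phi\phi'}-I\|=O_p(J_n/\sqrt n)$ and $\|d\|=O_p(\sqrt{J_n/n})$. Hence $\max_i|nw_i-1|=o_p(1)$. The weights are positive with probability tending to one, and $\bF'\bW\bF\to G$ in probability.

Let $g$ be a component of $f(y-f'\beta^*)$, and let $g_n$ be its residual after $L_2$ projection onto the span of $\phi$. Then $\int g\,dP=0$ and $\|g_n\|_{L_2}\to0$. The averages $\overline{g_n}$ and $\overline{\phi g_n}$ have mean zero, so
\[
\sum_iw_ig(x_i)=\overline{g_n}-d'\,\overline{\phi g_n}=O_p\{\|g_n\|_{L_2}(n^{-1/2}+J_n/n)\}=o_p(n^{-1/2}).
\]
The noise adds $\sum_iw_if(x_i)\epsilon_i$ to the sum in \eqref{eq:error}. Conditioning on the inputs shows that this term equals $\overline{f\epsilon}+o_p(n^{-1/2})$. The central limit theorem now yields the last result.

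\begin{theorem}\label{thm:cal}
With the weights \eqref{eq:cv}, the GLS estimate in the balanced calibration model satisfies $\sqrt n(\hat\beta-\beta^*)\to N(0,\sigma_0^2G^{-1})$ in distribution, however $R$, $\nu$ and $\sigma$ are chosen.
\end{theorem}

For normal errors, this is the semiparametric efficiency bound attained by the $L_2$ calibration of \citet{tuo}.

\section{Conclusions}

The range property of rational kriging is not special to a constant mean. For any trend and any correlation function, rescaling can turn GLS into any positively weighted least squares estimate. The weights can then be chosen for accuracy, while the correlation parameters are chosen for prediction.

Some questions remain. The construction uses $qL$ processes, and $L$ is large when the length-scales are short or $p$ is large. Proposition \ref{prop:spindle} shows that $q$ processes are not always enough, but we do not know whether a number depending only on $q$ suffices. Theorem \ref{thm:pred} covers correlation functions of finite smoothness; for the Gaussian correlation we have guarantees for estimation only. Our statements about $\beta$ concern the point estimate, since its posterior covariance $\nu^2(\bF'\bW\bF)^{-1}$ does not shrink for fixed $\nu$. Nonlinear calibration and a numerical comparison are left for future work.

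\section*{Appendix: Proofs}

\subsection*{A1. Simpler scalings}

For Propositions \ref{prop:old} and \ref{prop:scalar}, we assume that the error tends to zero along a subsequence and derive a contradiction.

\begin{proof}[Proof of Proposition \ref{prop:old}]
Let $\rho>0$ be the minimum of $R(u-v)$ over $u,v\in\X$, so that $\rho\le\lambda_1/n\le1$. Put $t_n(x)=r(x)'c/n$.

Scale the eigenvector so that $\sum_ic_i=n$. Then $\rho\le t_n\le1$ and $c_i=(n/\lambda_1)t_n(x_i)$. For the second rule, $c_i\ge\rho$, so $t_n\ge\rho^2$, and
\[
\gamma c_i+n(1-\gamma)t_n(x_i)=1 .
\]
Hence $n(1-\gamma)\le\rho^{-2}$, $\gamma\to1$ and $c_i\le1/\gamma$. For both rules and large $n$, the $c_i$ are therefore bounded above and below by positive constants, and $c_i=\alpha_n+\kappa_nt_n(x_i)$ with bounded $\alpha_n,\kappa_n$.

The functions $t_n$ are bounded and equicontinuous. Along a further subsequence, $\alpha_n\to\alpha$, $\kappa_n\to\kappa$ and $t_n\to t$ uniformly. With $\tilde c=\alpha+\kappa t\ge\rho$, we obtain
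\[
t(x)=\int R(x-u)\tilde c(u)\,dP(u),\qquad \hat\mu\to\frac{\int y\,\tilde c\,t\,dP}{\int\tilde c\,t\,dP}.
\]
If the last limit is $\mu^*$ for all $y\in H^k$, then $(\alpha+\kappa t)t$ is constant on $\X$. So $t$ takes at most two values, and it is constant by continuity. Then $\tilde c$ and $\int R(x-u)\,dP(u)$ are constant, contrary to assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
In this proof, dots denote derivatives. The RKHS of $R$ is $H^1$, with inner product
\[
\langle u,v\rangle=\frac12\int_0^1(\theta\dot u\dot v+uv/\theta)\,dx+\frac{u(0)v(0)+u(1)v(1)}2 .
\]
Scale the coefficients so that $c_0+\sum_ic_i=1$. Then $s_n=c_0+r(\cdot)'c$ lies in the closed convex hull of the compact set $\{1\}\cup\{R(\cdot-u):u\in\X\}$. Along a further subsequence, $s_n\to s$ in $H^1$, and $s\ge e^{-1/\theta}$.

Let $\Pi_n$ be the orthogonal projection onto the span of the $R(\cdot-x_i)$. It converges strongly to the identity because the designs become dense. For polynomials $g_1,g_2$ with value vectors $\mathbf g_1,\mathbf g_2$ on $D$,
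\[
\mathbf g_1'\bK^{-1}\mathbf g_2=\langle\Pi_n(g_1s_n),\Pi_n(g_2s_n)\rangle\to\langle g_1s,g_2s\rangle=:[g_1,g_2].
\]
For polynomial $y$, the fitted trend thus converges to the projection of $y$ onto the linear functions in the inner product $[\cdot,\cdot]$. By assumption this is the $L_2$ projection. Hence $[1,g]$ and $[x,g]$ depend only on the $L_2$ projection of $g$. So there are linear functions $\ell_0,\ell_1$ with $[1,g]=\int\ell_0g\,dx$ and $[x,g]=\int\ell_1g\,dx$ for all polynomials $g$. Expanding the inner products gives
\[
\int_0^1(\ell_1-x\ell_0)g\,dx=[x,g]-[1,xg]=\frac\theta2\int_0^1s^2\dot g\,dx .
\]
Take $g=x^j$ and let $j\to\infty$. The left side tends to zero and the right side to $\theta s(1)^2/2>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spindle}]
We work in $\mathbb R^2$; the design and $R$ can then be rescaled to fit $\X$. Take $R(h)=(1-\|h\|/1.3)_+^2$, which is positive definite \citep[Thm.~6.20]{wendland}. Going around a regular pentagon of side 1, place the groups $\{x_1\}$, $\{x_2,x_3\}$, $\{x_4\}$, $\{x_7\}$, $\{x_5,x_6\}$ very close to its five vertices, with no three points collinear. The correlated pairs are
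\[
12,\ 13,\ 23,\ 24,\ 34,\qquad 15,\ 16,\ 56,\ 57,\ 67,\qquad 47 .
\]
They form the spindle graph of \citet{moser}. Add four points, no three collinear, each uncorrelated with all other points.

Suppose that $\bK$ is nonsingular and $\hat\beta=\hat\beta_w$ for all $\by$. Then $\bK\bW\bF=\bF\Gamma$ for some $3\times3$ matrix $\Gamma$. The four isolated points give four left eigenvectors of $\Gamma$, any three of them independent. So $\Gamma$ is a multiple of $I$. With the symmetric numbers $\omega_{ij}=w_iw_jK(x_i,x_j)$, this gives
\begin{equation}\label{eq:stress}
\sum_j\omega_{ij}(x_j-x_i)=0\quad\text{for all }i .
\end{equation}
Take the planar cross product of \eqref{eq:stress} with $x_i-x_1$ and sum over $i=2,3,4$. All terms cancel or vanish except $\omega_{47}(x_4-x_1)\times(x_7-x_1)$. Hence $\omega_{47}=0$. Now \eqref{eq:stress} at $i=4,2,3$, in this order, shows that $\omega$ vanishes on the first five pairs. Using $i=7,5,6$ does the same for the next five.

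Thus $a(x_i)\perp a(x_j)$ for all eleven pairs, and these vectors are nonzero because $\bK$ is nonsingular. Regard them as vectors in $\mathbb R^3$. Both $a(x_1)$ and $a(x_4)$ are orthogonal to the independent vectors $a(x_2)$ and $a(x_3)$, so they are parallel. Likewise $a(x_1)$ and $a(x_7)$ are parallel. This contradicts $a(x_4)\perp a(x_7)$.
\end{proof}

\subsection*{A2. Positive weights}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
For an integer $J\ge4$, call a closed cube $Q\subset\X$ \emph{full} if each of its $J^p$ congruent closed subcubes contains a design point. Let $\varphi$ be a polynomial of degree less than $k$ with $\max_Q|\varphi|=1$. By scaling, equivalence of norms on polynomials, and the bounds on the density, there are constants $C_1,C_2>0$, independent of $Q$ and $J$, such that $\int_Q|\varphi|\,dP\ge C_1P(Q)$ and $\varphi$ varies by at most $C_2/J$ on each subcube. If $Q$ is full and $\varphi\ge0$ on $D\cap Q$, then $\varphi\ge-C_2/J$ on $Q$, and so
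\[
\int_Q\varphi\,dP\ge(C_1-2C_2/J)P(Q).
\]
Fix $J\ge2C_2/C_1$, so that this is nonnegative. By Farkas' lemma, every full cube then has nonnegative weights on $D\cap Q$ that integrate all polynomials of degree less than $k$ exactly against $P$ on $Q$. These weights sum to $P(Q)$.

If $e(D)$ is small, $\X$ is full. Starting from $\X$, split a cube into its $2^p$ dyadic children whenever all of them are full. The process ends because $D$ is finite. Each final cube $Q$, of side $\ell_Q$, is full and contains a cube $Q^\circ$ of side $\ell_Q/(2J)$ without design points. The distance to $D$ is therefore $\lesssim\ell_Q$ on $Q$ and $\gtrsim\ell_Q$ on the middle half of $Q^\circ$. Hence
\begin{equation}\label{eq:sum}
e(D)^2\asymp\sum_Q\ell_Q^{2k+p}.
\end{equation}

(a) Let $w^0$ be the sum of the local weight vectors. By the Bramble--Hilbert lemma \citep{dupont} and Sobolev embedding, $g$ is uniformly within a constant times $\ell_Q^{k-p/2}|g|_{H^k(Q)}$ of a polynomial of degree less than $k$ on $Q$. Here $|\cdot|_{H^k(Q)}$ is the Sobolev--Slobodeckij seminorm, which satisfies $\sum_Q|g|_{H^k(Q)}^2\le\|g\|_{H^k}^2$. By the Cauchy--Schwarz inequality and \eqref{eq:sum},
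\[
\Bigl|\sum_iw_i^0g(x_i)-\int g\,dP\Bigr|\lesssim\sum_Q\ell_Q^{k+p/2}|g|_{H^k(Q)}\lesssim e(D)\|g\|_{H^k}.
\]
For $e(D)<1$, the weights $w_i=\{1-e(D)\}w_i^0+e(D)/n$ are positive and sum to one. They change the error by at most $2e(D)\max|g|\lesssim e(D)\|g\|_{H^k}$.

(b) Let $\psi_Q$ be a fixed nonnegative smooth bump, translated and dilated to have support in the interior of $Q^\circ$. Since the supports are disjoint and $\ell_Q\le1$,
\[
\Bigl\|\sum_Qt_Q\psi_Q\Bigr\|_{H^j(\mathbb R^p)}^2\lesssim\sum_Qt_Q^2\ell_Q^{p-2j}
\]
for $j=0$ and $j=\lceil k\rceil$. By interpolation, the same bound holds for $j=k$. Take $t_Q=\ell_Q^{2k}$. By \eqref{eq:sum}, the function $\sum_Qt_Q\psi_Q$ has $H^k$ norm $\lesssim e(D)$ and integral $\gtrsim e(D)^2$. It vanishes on $D$, and dividing it by its norm gives $\psi$.
\end{proof}

\end{document}
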